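\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\BB{\mathbb{B}}
\def\F{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\fI{\mathfrak{I}}
\def\Bl{B\ell}

\begin{document}

\title{Massey products, gropes, and the double slicing bi-filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the grope, Whitney tower, and solvable bi-filtrations which approximate double sliceness. We prove that every symmetric, downward closed set of pairs of half-integer heights $\ge 2.5$ is the set of stages containing some knot. In particular each half-integer step, in either coordinate, has infinite rank, and at heights $\ge 3$ this is realized by ribbon knots. We also prove that the grope and Whitney tower bi-filtrations differ as soon as one of the two heights is at least $3$. The obstructions come from nilpotent quotients of the commutator subgroup.
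\end{abstract}

\maketitle

\section{Introduction}

A knot is \emph{doubly slice} if it is the equatorial cross-section of an unknotted flat 2-sphere in $S^4$. In the spirit of the work of Cochran, Orr, and Teichner on concordance~\cite{COT}, this condition has been approximated in three ways. T.~Kim introduced the solvable bi-filtration $\{\F_{m,n}\}$~\cite{Kim}. Cha and Kim~\cite{CK} introduced the bi-filtrations $\{\cG_{m,n}\}$ and $\{\cW_{m,n}\}$, which consist of the cross-sections of capped gropes and of Whitney towers in $S^4$ whose complements have fundamental group $\Z$ and whose two halves have heights $m$ and $n$. They proved that
\begin{equation}\label{eq:inclusions}
\cG_{m,n}\subset\cW_{m,n}\subset\F_{m-2,n-2}.
\end{equation}

Write $m^\pm=m\pm\frac12$. The main theorem of Cha and Kim \cite[Theorem~C]{CK} has two parts, both for \emph{integers} $m,n\ge3$. There is an infinite family of slice knots in $\cG_{m,m}$ with no nontrivial linear combination in $\cW_{m^+,m^+}$. There is also an infinite family in $\cG_{m,n}$, not asserted to be slice, with no nontrivial linear combination in $\cW_{m^+,n}\cup\cW_{m,n^+}$.

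Their obstructions are $L^2$-signatures, which detect the steps starting at an integer height. To our knowledge the other steps, from $k.5$ to $k+1$, have been detected only at the bottom of the filtration. There a non-hyperbolic Blanchfield form obstructs membership in $\F_{1,1}$, and Park and Powell found algebraically doubly slice knots outside $\F_{0.5,1}$, and ribbon ones outside $\F_{1,1}$ \cite[Theorem~A]{PP}.

\subsubsection*{Non-triviality at every height}

Let $\HH=\{2.5,3,3.5,\ldots\}$. Call a nonempty subset of $\HH\times\HH$ a \emph{profile} if it is symmetric and closed under decreasing either coordinate. For each of the three bi-filtrations, the pairs of heights at which a given knot appears form a profile, if there are any. Our main result says that there is no other constraint.

\begin{theoremalpha}\label{thm:A}
Let $S\ne\HH\times\HH$ be a profile. There are knots $J^1,J^2,\ldots$ with hyperbolic Blanchfield forms such that, for every nontrivial linear combination $J=\#\, b_iJ^i$ $(b_i\in\Z)$ and all $m,n\in\HH$,
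\[
J\in\cG_{m,n}\iff J\in\cW_{m,n}\iff J\in\F_{m-2,n-2}\iff (m,n)\in S.
\]
The $J^i$ can be chosen to be ribbon if and only if $(m,2.5)\in S$ for all $m\in\HH$.
\end{theoremalpha}

The threshold $2.5$ cannot be lowered; see Remark~\ref{rem:threshold}. Apply Theorem~\ref{thm:A} to the smallest profile containing $(m,n)$, enlarged by all $(k,2.5)$ and $(2.5,k)$ when $m,n\ge3$. This gives the following, which contains both parts of \cite[Theorem~C]{CK}.

\begin{corollaryalpha}
For all $m,n\in\HH$ there is an infinite family of knots in $\cG_{m,n}$ with no nontrivial linear combination in $\cW_{m^+,n}\cup\cW_{m,n^+}$, or even in $\F_{m^+-2,n-2}\cup\F_{m-2,n^+-2}$. If $m,n\ge3$, the knots can be chosen to be ribbon.
\end{corollaryalpha}

\subsubsection*{Gropes versus Whitney towers}

Schneiderman suggested that, for a knot, bounding a grope of a given height is probably a stronger condition than bounding a Whitney tower of that height \cite[Section~1]{Sch}. We confirm the double slicing version of this.

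\begin{theoremalpha}\label{thm:C}
For every $m\in\HH$ with $m\ge3$ there is a knot in $\cW_{m,m}$ which does not lie in $\cG_{m,n}$ for any $n$. Consequently $\cG_{m,n}\ne\cW_{m,n}$ whenever $\max\{m,n\}\ge3$.
\end{theoremalpha}

\subsubsection*{Outline of the proofs}

In a double slicing, the Alexander module of the knot surjects onto that of each half. Park and Powell used this to show that the fundamental class of the zero surgery dies in the homology of a metabelian group, an obstruction whose idea they attribute to Cochran, Harvey, Orr, and Teichner. In Section~\ref{sec:massey} we pass from this invariant, which has length three, to twisted Massey products of any length. We express a product of length $\ell$ by a 3-cocycle that depends only on a quotient of nilpotent length $\ell/2$. This is modeled on the theorem of Igusa and Orr on Milnor invariants~\cite{IO}.

In Section~\ref{sec:examples} we realize these products by clasper surgery. The roots of our Alexander polynomials are roots of unity indexed by the edges of a graph. This removes the indeterminacy of the products, and it lets us treat all Lagrangians of a linear combination at once. Section~\ref{sec:gropes} proves Theorem~\ref{thm:C} by locating a factor $t-1$ in the relations of a grope exterior.

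For links, Otto used Milnor invariants to detect half-integer steps and to separate the solvable and grope filtrations~\cite{Otto}. Our arguments can be viewed as analogs of hers in the infinite cyclic cover. They depend on the surjectivity above, so they do not settle the corresponding questions for ordinary knot concordance. We also leave open whether the second inclusion in \eqref{eq:inclusions} is strict, and whether a knot in every $\cG_{m,n}$ is doubly slice.

\section{Preliminaries: bi-filtrations and claspers}

Manifolds are oriented and submanifolds are locally flat. We write $M(K)$ for the zero surgery on $K$, and $E_K$, $E_G$ for exteriors. Let $\Lambda=\Q[t^{\pm1}]$, and let $A(K)=H_1(M(K);\Lambda)$, with Blanchfield form $\Bl$. A \emph{Lagrangian} is a submodule $P$ with $P=P^\perp$. The module $\C$ on which $t$ acts by $\lambda$ is denoted by $\C_\lambda$.

\subsection{The bi-filtrations}

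We use the conventions of \cite[Section~2]{CK} for capped gropes and Whitney towers. In particular they are framed, and caps may meet the body. A sphere-like one in $S^4$ is \emph{$\pi_1$-unknotted} if its complement has group $\Z$. A disk counts as having any height. The three bi-filtrations are symmetric and decreasing in $(m,n)$, and their terms are closed under connected sum and $K\mapsto-K$. We will use \eqref{eq:inclusions}, which is \cite[Theorems~5.3 and~6.2]{CK}, and the following facts.
\begin{enumerate}
\item[(G1)] Contraction of a capped grope, Schneiderman's conversion of a capped grope to a Whitney tower, and tri-sheet moves preserve $\pi_1$-unknottedness \cite[Proposition~2.13, Theorem~3.1, Proposition~3.5]{CK}.
\item[(G2)] Suppose a link $L'$ is obtained from $L$ by replacing arcs $\gamma_i$ with arcs $\gamma_i'$, and the circles $\gamma_i\cup\gamma_i'$ bound disjoint embedded capped gropes in $S^3$ which meet the rest of $L$ only in transverse points of the caps. Pushing these into $S^3\times[0,1]$ gives a capped grope concordance whose exterior is obtained from a collar on $E_L$ by attaching 2-handles \cite[Theorem~4.7, with no satellite factor]{CK}. By symmetry the same holds for $E_{L'}$.
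\end{enumerate}

The model grope of height $m\in\HH$ in which every surface has genus one has $\ell(m)$ top stage surfaces, where for an integer $k$,
\[
\ell(k)=2^{k-1},\qquad \ell(k.5)=3\cdot2^{k-2}.
\]
Thus $\ell(m)$ runs through $3,4,6,8,12,\ldots$.

An \emph{$n$-solution} for $K$ is a compact spin 4-manifold $W$ with $\partial W=M(K)$ such that $H_1(M(K))\to H_1(W)$ is an isomorphism and the following holds, with $\pi=\pi_1W$ and $2r=b_2(W)$. There are classes $x_1,\dots,x_r,y_1,\dots,y_r$ in $H_2(W;\Z[\pi/\pi^{(n)}])$ such that the equivariant intersections and self-intersections of the $x_i$ vanish and $x_i\cdot y_j=\delta_{ij}$. It is an \emph{$n.5$-solution} if moreover the $x_i$ lift to classes over $\Z[\pi/\pi^{(n+1)}]$ with vanishing intersections and self-intersections. A knot lies in $\F_{h,h'}$ if it has an $h$-solution $W_1$ and an $h'$-solution $W_2$ with $\pi_1(W_1\cup W_2)\cong\Z$. In this case the Mayer--Vietoris sequence shows that
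\begin{equation}\label{eq:onto}
A(K)\longrightarrow H_1(W_1;\Lambda)\oplus H_1(W_2;\Lambda)\quad\text{is surjective.}
\end{equation}
For any 1-solution $W$, the kernel of $A(K)\to H_1(W;\Lambda)$ is a Lagrangian \cite[Theorem~4.4]{COT}.

\subsection{Tree claspers}

We recall what we need from Habiro's clasper calculus~\cite{Hab} and its translation into gropes by Conant and Teichner~\cite{CT}. Surgery on a tree clasper $c$ modifies a handlebody neighborhood $N(c)$ whose cores are the leaves. A \emph{cap} for a leaf is a disk which it bounds, inducing its framing, with interior disjoint from all claspers and other caps.
\begin{enumerate}
\item[(C1)] If a leaf has a cap, the surgery does not change the ambient manifold. If this cap misses the given link, the link is unchanged as well. If it meets the link once, that strand is band summed with the boundary of a standard grope in $N(c)$. This grope has genus one stages, its tree is the tree of $c$ rooted at the given leaf, and its tips are parallel to the other leaves. If the other leaves have caps too, we are in the situation of (G2).
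\item[(C2)] A branch of $c$ can be replaced by a single leaf, the boundary of the grope of that branch. (Insert a Hopf linked pair of leaves in an edge and use (C1).) The new leaf is the iterated commutator, prescribed by the branch, of conjugates of the old leaves or their inverses.
\item[(C3)] In particular, given a leaf $y$, we can reduce $c$ to a clasper with two leaves $y$ and $w$, where $w$ is an iterated commutator of all the other leaves. The surgery is then integral surgery on the two-component link obtained by clasping $y$ and $w$. Afterwards the meridian of either component is freely homotopic, up to orientation, to a parallel of the other leaf.
\item[(C4)] Suppose $c$ lies in a knot exterior and the three branches at some node reduce to null-homologous leaves. Then the surgery is a null move. It induces an isometry of Blanchfield forms, integral and rational, which respects the classes of curves outside $N(c)$; see \cite{GR} and \cite[Lemma~2.1]{Mou}.
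\end{enumerate}

\section{Massey product obstructions to solvability}\label{sec:massey}

Fix $\ell\ge3$ and distinct roots of unity $\zeta_i$, $i\in\Z/\ell$. For $i\ne j$ let $|ij|\in\{1,\dots,\ell-1\}$ be the residue of $j-i$, and put $\lambda_{ij}=\zeta_i/\zeta_j$. Write $\lambda_i=\lambda_{i-1,i}$ for $1\le i\le\ell$. We call $\lambda_{ij}$ an \emph{inner ratio} if $2\le|ij|\le\ell-2$. The inner ratios are closed under inversion. A knot is \emph{nonresonant} if no inner ratio is a root of its Alexander polynomial.

For a nonresonant knot $K$ and classes
\[
a_i\in H^1(M(K);\C_{\lambda_i})=\operatorname{Hom}_\Lambda(A(K),\C_{\lambda_i}),
\]
we will define a number $\langle a_1,\dots,a_\ell\rangle_K\in\C$. The main result of this section is the following.

\begin{theorem}\label{thm:vanishing}
Suppose $m\ge3$ and $\ell<\ell(m)$. Let $W$ be an $(m-2)$-solution for a nonresonant knot $K$ such that $A(K)\to H_1(W;\Lambda)$ is surjective. If every $a_i$ vanishes on the kernel of this map, then $\langle a_1,\dots,a_\ell\rangle_K=0$.
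\end{theorem}

\subsection{Definition of the invariant}

Following Dwyer~\cite{Dw}, we treat Massey products by means of unipotent representations. Consider the complex path algebra of the oriented cycle with vertex set $\Z/\ell$. Let $E_{ij}$ be the path of length $|ij|$ from $i$ to $j$, let $E_{ii}$ be the constant path, and let $I$ be the ideal spanned by the paths of positive length. The element $\tau=\sum\zeta_iE_{ii}$ has finite order, and $\tau E_{ij}\tau^{-1}=\lambda_{ij}E_{ij}$. For $1\le k\le\ell-2$ define discrete groups
\[
U_k=1+I/I^{k+1},\qquad\Gamma_k=U_k\rtimes\langle\tau\rangle.
\]
Our spaces $X$ come with a homomorphism $\phi\colon\pi_1X\to\Z$. A \emph{representation} will mean a homomorphism from $\pi_1X$ which covers $g\mapsto\tau^{\phi(g)}$. It carries the derived subgroup $(\pi_1X)^{(n)}$ into $1+I^{2^{n-1}}$ for $n\ge1$.

The kernel of $\Gamma_k\to\Gamma_{k-1}$ is $\bigoplus_{|ij|=k}\C_{\lambda_{ij}}$. Thus the obstruction to lifting a representation from $\Gamma_{k-1}$ to $\Gamma_k$ lies in $\bigoplus H^2(X;\C_{\lambda_{ij}})$. The lifts, up to conjugation by the kernel, are classified by $\bigoplus H^1(X;\C_{\lambda_{ij}})$. If $k<2q$, the subgroup $1+I^q$ of $\Gamma_k$ is a vector space, so it splits over its image in $\Gamma_{k-1}$. Hence:
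\begin{equation}\label{eq:split}
\parbox{0.8\textwidth}{if $k<2q$ and a map $Y\to X$ carries $\pi_1Y$ into $1+I^q$, then the obstruction to lifting to $\Gamma_k$ pulls back to zero on $Y$.}
\end{equation}

Setting $E_{\ell-1,0}=0$ turns the path algebra into the algebra of upper triangular matrices indexed by $0,\dots,\ell-1$. Let $\BB$ be the group of such matrices with diagonal in $\langle\tau\rangle$, and let $Z=1+\C E_{0,\ell-1}\subset\BB$. There is a projection $\Gamma_{\ell-2}\to\BB/Z$. Let $\omega\in H^2(\BB/Z;\C_{1/\lambda_\ell})$ be the class of the extension $\BB\to\BB/Z$. Let $\alpha\in H^1(\Gamma_1;\C_{\lambda_\ell})$ be the class given by the coefficient of $E_{\ell-1,0}$.

\begin{lemma}\label{lem:theta}
Let $k=\lfloor\ell/2\rfloor$. There is a class $\theta\in H^3(\Gamma_k;\C)$ such that
\begin{enumerate}
\item $\theta$ restricts to zero on $1+I^q$ whenever $3q>\ell$, and
\item $\theta=\pm\,\omega\cup\alpha$ after pulling back to $\Gamma_{\ell-2}$.
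\end{enumerate}
\end{lemma}

\begin{proof}
We work in the cochain complex of the Lie algebra of $U_{\ell-2}$, which contains that of $U_k$ as a subcomplex. For the basis $e_{ij}$ dual to $E_{ij}$ we have $de_{ij}=-\sum_s e_{is}\wedge e_{sj}$, summed over the vertices $s$ strictly between $i$ and $j$.

View $\Z/\ell$ as the vertex set of a regular polygon. For an interior point $z$ lying on no diagonal, put
\[
\theta_z=\sum e_{ij}\wedge e_{js}\wedge e_{si},
\]
with one term for each triangle containing $z$, its vertices $i,j,s$ taken in cyclic order. This cochain is $\tau$-invariant. When $z$ crosses a diagonal $ij$, it leaves the triangles with edge $ij$ on one side and enters those on the other side. So $\theta_z$ changes by $\pm d(e_{ij}\wedge e_{ji})$. When $z$ is close to the midpoint of the side joining $\ell-1$ to $0$,
\[
\theta_z=\Big(\sum_{0<s<\ell-1}e_{0s}\wedge e_{s,\ell-1}\Big)\wedge e_{\ell-1,0}.
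\]
Up to sign, the two factors are the Lie algebra cocycles corresponding to $\omega$ and $\alpha$. Therefore every $\theta_z$ is a cocycle cohomologous to this product.

Now take $z$ close to the center. In every term of $\theta_z$ the three lengths are at most $\ell/2$, so $\theta_z$ is defined on the Lie algebra of $U_k$. The lengths add up to $\ell$, so one of them is less than $q$ if $3q>\ell$. In that case $\theta_z$ vanishes on $I^q$.

The van Est map~\cite{vE} from the cohomology of a nilpotent Lie algebra to that of the associated simply connected group is natural and multiplicative, and it respects the classes of central extensions. Since $\tau$ has finite order, restriction identifies $H^*(\Gamma_j;\C_\lambda)$ with $H^*(U_j;\C_\lambda)^\tau$. So the image $\theta$ of $[\theta_z]$ has the required properties.
\end{proof}

Let $K$ be nonresonant and $M=M(K)$. For an inner ratio $\lambda$ we have $H^1(M;\C_\lambda)=0$, and $H^2(M;\C_\lambda)=0$ by duality. The $a_i$ determine a representation into $\Gamma_1$ up to conjugacy. It therefore lifts to a representation $\rho$ into $\Gamma_{\ell-2}$, uniquely up to conjugacy at each stage.

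\begin{definition}
$\langle a_1,\dots,a_\ell\rangle_K=(\rho^*\theta)[M]$.
\end{definition}

For the same reason, a representation $\sigma\colon\pi_1M\to\BB/Z$ whose superdiagonal entries represent $a_1,\dots,a_{\ell-1}$ is unique up to conjugation by a unipotent element. By Lemma~\ref{lem:theta}(2), any such $\sigma$ satisfies
\begin{equation}\label{eq:linear}
\langle a_1,\dots,a_\ell\rangle_K=\pm(\sigma^*\omega\cup a_\ell)[M].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Write $m-2=n$ or $n.5$ with $n\ge1$ an integer. Put $q=2^n$, $k=\lfloor\ell/2\rfloor$, and $\pi=\pi_1W$. By hypothesis the $a_i$ extend over $W$, giving a representation $\pi\to\Gamma_1$.

Let $\lambda$ be an inner ratio. Since $H_1(W;\Lambda)$ is a quotient of $A(K)$, the groups $H_0(W;\C_\lambda)$ and $H_1(W;\C_\lambda)$ vanish. So does $H_3(W;\C_\lambda)\cong H^1(W,M;\C_\lambda)$. Thus $H_2(W;\C_\lambda)$ has dimension $\chi(W)=2r$. The images of the $x_i$ and $y_i$ have invertible intersection matrix, so they form a basis.

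\subsubsection*{The case $m-2=n$}
Here $\ell<2q$, so $k<q$. The $x_i$ and $y_i$ are represented by maps of closed surfaces whose groups lie in $\pi^{(n)}$. Any representation sends these groups into $1+I^{q/2}$. By \eqref{eq:split}, all the obstructions to lifting $\pi\to\Gamma_1$ to $\Gamma_k$ vanish. So $\rho^*\theta$ extends over $W$, and it vanishes on $[M]$.

\subsubsection*{The case $m-2=n.5$}
Here $\ell<3q$, so $k<2q$. Represent the $x_i$ by disjoint embedded connected surfaces $L_i$ with trivial normal bundles and with groups mapping into $\pi^{(n+1)}$. Represent the $y_j$ by immersed connected surfaces $D_j$ with groups mapping into $\pi^{(n)}$, so that $D_j$ meets $L_i$ in exactly $\delta_{ij}$ points. This is the usual geometric form of the definition. Excess intersections occur in pairs with opposite signs and equal elements of the relevant quotient of $\pi$, and such a pair is removed by adding a tube.

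Let $W_0$ be the exterior of $\bigcup L_i$, and let $\pi_0=\pi_1W_0$. The kernel $N$ of the surjection $\pi_0\to\pi$ is normally generated by the meridians of the $L_i$. These bound the punctured $D_i$, so
\[
N\subset[\pi_0^{(n)}N,\pi_0^{(n)}N].
\]
By induction $N\subset\pi_0^{(j)}$ for all $j\le n+1$. Hence the group of each boundary component $L_i\times S^1$ maps into $\pi_0^{(n+1)}$, and any representation sends it into $1+I^q$.

For an inner ratio $\lambda$, consider the exact sequence with coefficients in $\C_\lambda$:
\[
H_3(W,W_0)\to H_2(W_0)\to H_2(W)\to H_2(W,W_0).
\]
The last map records intersections with the $L_i$, so its kernel is spanned by the $[L_i]$. The image of the first map is spanned by tori in the $L_i\times S^1$. Thus $H_2(W_0;\C_\lambda)$ is carried by $\bigcup L_i\times S^1$. By \eqref{eq:split}, the representation $\pi_0\to\Gamma_1$ lifts to $\Gamma_k$. The value of $\theta$ on $[M]$ is then, up to sign, the sum of its values on the $[L_i\times S^1]$. These are zero by Lemma~\ref{lem:theta}(1).\qed

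\section{Realization of profiles}\label{sec:examples}

We will deduce Theorem~\ref{thm:A} from the following result, which excludes one pair of heights at a time.

\begin{theorem}\label{thm:corner}
Let $u\ge v$ be elements of $\HH$ with $u\ge3$, and let $\Pi$ be an infinite set of primes. There is a knot $K$ with hyperbolic Blanchfield form, whose Alexander polynomial is a product of cyclotomic polynomials $\Phi_{pp'}$ with $p,p'\in\Pi$ distinct, such that the following hold.
\begin{enumerate}
\item $K\in\cG_{u^-,u^-}$.
\item If $v\ge3$, then $K$ is ribbon and $K\in\cG_{m,v^-}$ for all $m$.
\item If $b\ne0$ and the Alexander polynomial of a knot $K'$ has no factor $\Phi_{pp'}$ with $p,p'\in\Pi$, then $bK\mathbin{\#}K'\notin\F_{u-2,v-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The complement of $S$ has finitely many minimal elements. For each minimal $(u,v)$ with $u\ge v$ we have $u\ge3$, since $(2.5,2.5)\in S$. Choose knots $K^i_{u,v}$ by Theorem~\ref{thm:corner}, using pairwise disjoint sets of primes, and let $J^i=\#_{(u,v)}K^i_{u,v}$.

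Suppose $m\ge n$. If $(m,n)\in S$, then each $(u,v)$ satisfies $m<u$ or $n<v$. By (1) or (2) respectively, $K^i_{u,v}\in\cG_{m,n}$. So $J\in\cG_{m,n}$. If $(m,n)\notin S$, then $m\ge u$ and $n\ge v$ for one of our pairs, and $J\notin\F_{m-2,n-2}$ by (3). The equivalences now follow from \eqref{eq:inclusions}.

If $S$ contains every $(m,2.5)$, then always $v\ge3$, so the $J^i$ are ribbon. Conversely, a ribbon knot lies in $\F_{h,0.5}$ for all $h$ \cite[Lemma~6.8]{PP}.
\end{proof}

\begin{remark}\label{rem:threshold}
Theorem~\ref{thm:A} fails if the height $2$ is admitted, because $\F_{h,0}=\F_{h,0.5}$ for $h\ge0.5$. Indeed, suppose $(W_1,W_2)$ shows that $K\in\F_{h,0}$. Then $K$ is algebraically slice, so it has a $0.5$-solution $W_2'$ with group $\Z$ (see \cite[Section~1.1]{PP}). The group of $W_1\cup W_2'$ is a quotient of that of $W_1\cup W_2$, and has abelianization $\Z$.
\end{remark}

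The rest of this section proves Theorem~\ref{thm:corner}.

\subsection{Construction of examples}

\begin{lemma}\label{lem:block}
Let $N$ be a product of two distinct primes. There is a knot $R_N$ bounding a disk with bands, each band labeled $+$ or $-$, with the following properties.
\begin{enumerate}
\item Cutting all the bands of either sign turns $R_N$ into a trivial link.
\item The Seifert matrix is hyperbolic, and $A(R_N)\cong(\Lambda/\Phi_N)^2$.
\item There are meridians $x$ of a $+$ band and $x'$ of a $-$ band such that $f=x+x'$ satisfies $\Bl(f,f)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $N$th root of unity, and let $g=\deg\Phi_N$. Since $\Phi_N(1)=1$, the number $z=(1-\zeta)^{-1}$ lies in $\Z[\zeta]$. Let $B$ be the $g\times g$ integer matrix of multiplication by $z$. Start with the standard unknotted surface of genus $g$, giving the bands of each dual pair opposite signs. By crossing changes between bands of opposite signs, which preserve (1), we obtain the Seifert matrix
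\[
\begin{pmatrix}0&B\\B^T-1&0\end{pmatrix}.
\]
We have $(t-1)z+1=z(t-\zeta)$ and $(t-1)z-t=z(\zeta t-1)$. So $A(R_N)=A^+\oplus A^-$, where $A^\pm\cong\Lambda/\Phi_N$ is a Lagrangian having the meridians of the $\pm$ bands as a $\Q$-basis.

Fix a band meridian $x\in A^+$. By nonsingularity, $\Bl(x,-)$ maps $A^-$ onto the submodule of $\Q(t)/\Lambda$ annihilated by $\Phi_N$. This contains the nonzero self-conjugate element $t^{g/2}/\Phi_N$. Thus the $\Q$-linear map
\[
x'\longmapsto\Bl(x,x')+\overline{\Bl(x,x')}=\Bl(x+x',x+x')
\]
on $A^-$ is nonzero, and so it is nonzero on some band meridian.
\end{proof}

We regard $x$ as a curve bounding a small disk which meets the surface in the cocore of a band. We regard $f$ as the boundary of two such disks joined by a strip disjoint from the surface.

Next we choose a graph with some \emph{marked edges} and some \emph{distinguished cycles}. Each distinguished cycle is assigned a height $h\in\HH$ and has length $\ell(h)$.
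\begin{itemize}
\item If $v=2.5$, the graph is a single cycle of height $u^-$, and no edge is marked.
\item If $v\ge3$, begin with a path consisting of two marked edges $e'$ and $e''$. Complete $e'$ to a cycle $C'$ of height $u^-$, complete $e''$ to a cycle $C''$ of height $u^-$, and complete $e'\cup e''$ to a cycle $C_0$ of height $v^-$. Use new edges and new intermediate vertices each time.
\end{itemize}
Every distinguished cycle is chordless and has an unmarked edge. Two distinguished cycles share at most one edge.

Label the vertices by distinct primes from $\Pi$. For an edge $e$ with ends $p,p'$, let $R_e=R_{pp'}$, with its curves $x_e$ and $f_e$. Let $R=\#_eR_e$. It bounds the boundary connected sum of the surfaces, which is again a disk with bands.

To a distinguished cycle of height $h$, with consecutive edges $e_1,\dots,e_\ell$, we associate a clasper in $E_R$. Its tree is the tree of the genus one model grope of height $h$. Embed this tree in the plane. Besides the root it has $\ell=\ell(h)$ pairs of sibling leaves, which we number from left to right. The root and one leaf of each pair are small meridians of $R$, away from the bands. The other leaf $y_i$ of the $i$th pair is a copy of $x_{e_i}$ if $e_i$ is marked, and of $f_{e_i}$ otherwise. Choose the disks bounded by all these leaves to be disjoint. Choose the edges and nodes of the claspers to avoid the disks and the bands, so that the disks are caps.

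Let $K$ be the result of surgery on all these claspers. The node above the root on the taller side has three null-homologous branches. So by (C4) we may identify the Blanchfield forms of $K$ and $R$.

\subsection{Existence of unknotted gropes}

\begin{proof}[Proof of Theorem~\ref{thm:corner}(1) and (2)]
Choose a sign $\epsilon_e$ for each edge $e$. We build a disk-like capped grope $G_\epsilon$ in $D^4$ bounded by $K$. First perform saddle moves on $K$ which cut, for each $e$, the bands of $R_e$ of sign $\epsilon_e$. By Lemma~\ref{lem:block}(1), the result is a trivial link modified by our claspers. If $e$ is marked and $\epsilon_e=+$, retracting the cut band empties the caps of the copies of $x_e$. By (C1) the claspers having such a leaf can be discarded. The remaining claspers give a capped grope concordance to the trivial link, by (C1) and (G2). Finally cap off with disks.

Each remaining clasper contributes to the base surface one dual pair of curves, carrying a grope of the height of its cycle. By (G2), the exterior of $G_\epsilon$ is built on $E_K$ with handles of index at least $2$. So $\pi_1E_K\to\pi_1E_{G_\epsilon}$ is surjective. It kills the meridians of the bands that were cut.

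Let $G=G_\epsilon\cup_KG_{-\epsilon}\subset S^4$. Every band is cut on one of the two sides. So $\pi_1E_G$ is a quotient of the group $Q$ obtained from $\pi_1E_K$ by killing all band meridians. Now $Q$ is the group of the exterior of the cobordism which cuts all the bands at once. This cobordism consists of saddles, so $Q$ is also a quotient of the group of its other end. That end is the unknot, because the surface has become a disk and every clasper has an empty cap. Hence $\pi_1E_G$ is cyclic, and $G$ is $\pi_1$-unknotted. By (G1), we may contract the subgropes on either side to any common lower height.

If $v=2.5$, any choice of $\epsilon$ proves (1). Suppose $v\ge3$. Taking $\epsilon_{e'}=+$ and $\epsilon_{e''}=-$ discards the clasper of $C_0$ on both sides, which proves (1). Taking $\epsilon_{e'}=\epsilon_{e''}=+$ discards all three claspers on one side. Then $G_\epsilon$ is a ribbon disk, and the subgropes of $G_{-\epsilon}$ have heights at least $v^-$. This proves (2).
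\end{proof}

\subsection{Non-existence of solutions}

To prove Theorem~\ref{thm:corner}(3) we may assume $b>0$. Let $J=bK\mathbin{\#}K'$ and $R'=bR\mathbin{\#}K'$, and identify $A(J)$ with $A(R')$ by (C4). A superscript $s$ refers to the $s$th copy of $K$ or $R$.

Fix a distinguished cycle $C$ of length $\ell$. Let $p_i$ be its vertex labels, indexed so that $e_i$ joins $p_{i-1}$ to $p_i$, and put $\zeta_i=\exp(2\pi\sqrt{-1}/p_i)$. Then $\lambda_{ij}$ has order $p_ip_j$. Since $C$ is chordless, $J$ is nonresonant. Note that any $a_i\colon A(J)\to\C_{\lambda_i}$ vanishes on all summands other than the $A(R_{e_i}^s)$.

\begin{lemma}\label{lem:compute}
There are nonzero constants $\kappa_s$ such that, for the leaves $y_i$ of the clasper of $C$,
\[
\langle a_1,\dots,a_\ell\rangle_J=\sum_{s=1}^b\kappa_s\prod_{i=1}^\ell a_i(y_i^s).
\]
\end{lemma}

\begin{proof}
The group of $R'$ is the amalgam of the groups of its summands over a common meridian. Define a representation $\rho$ of it into $\BB$ as follows. Send the meridian to $\tau$. On the summand $R_{e_i}^s$ with $i<\ell$, use the metabelian representation into $(1+\C E_{i-1,i})\rtimes\langle\tau\rangle$ given by $a_i$. On all other summands use the abelian representation. The longitude of each summand lies in its second derived subgroup, so $\rho$ is defined on $\pi_1M(R')$.

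Reduce each clasper to two leaves $y$ and $w$ as in (C3). A clasper belonging to another cycle has at least two leaves associated with edges outside $C$, and $\rho$ kills them. Taking one of them as $y$, we get $\rho(y)=\rho(w)=1$.

For the $s$th copy of the clasper of $C$, take $y=y_\ell^s$, so that $\rho(y)=1$. The other leaf $w^s$ is an iterated commutator of meridians and of conjugates of $(y_1^s)^{\pm1},\dots,(y_{\ell-1}^s)^{\pm1}$. The tree is planar, and no two meridional leaves are siblings. So each commutator either joins two adjacent intervals of indices, or joins an interval with a meridian. Say that an element of $1+\beta E_{ij}+I^{|ij|+1}$ has leading term $\beta E_{ij}$. Leading terms behave as follows:
\begin{itemize}
\item conjugation and inversion multiply a leading term by a root of unity;
\item the commutator of elements with leading terms $\beta E_{ij}$ and $\beta'E_{jk}$ has leading term $\pm\beta\beta'E_{ik}$;
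\item the commutator with a conjugate of $\tau^{\pm1}$ multiplies $\beta E_{ij}$ by $\pm(\lambda_{ij}^{\pm1}-1)\ne0$.
\end{itemize}
Since $I^\ell=0$ for triangular matrices, it follows that
\[
\rho(w^s)=1+\kappa'_s\prod_{i<\ell}a_i(y_i^s)\,E_{0,\ell-1}\in Z,\qquad\kappa_s'\ne0.
\]

Thus $\rho$ sends every surgery curve into $Z$. Its restriction to the exterior of the surgery link therefore induces $\sigma\colon\pi_1M(J)\to\BB/Z$. By (C4), the superdiagonal entries of $\sigma$ represent $a_1,\dots,a_{\ell-1}$. Since $\rho$ lifts $\sigma$ outside the new solid tori, $\sigma^*\omega$ is Poincar\'e dual to the sum of their cores, weighted by the values of $\rho$ on the surgery curves. Only the curves $w^s$ contribute. The corresponding core is a meridian of $w^s$, and by (C3) it is homotopic to $y_\ell^s$ up to orientation. The formula now follows from \eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:clause}
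Let $W$ be an $(m-2)$-solution for $J$, where $m$ is greater than the height of $C$. Suppose $A(J)\to H_1(W;\Lambda)$ is surjective, with kernel $P$. Then $C$ has a marked edge $e$ such that $x_e^1\in P$.
\end{lemma}

\begin{proof}
Since $m\ge3$, $P$ is a Lagrangian. For an edge $e$ with ends $p,p'$, the primary component $\bigoplus_sA(R_e^s)$ of $A(J)$ is a vector space over the cyclotomic field $\Lambda/\Phi_{pp'}$. For scalars $c_s$ not all zero,
\[
\Bl\Big(\sum_sc_sf_e^s,\sum_sc_sf_e^s\Big)=\Big(\sum_sc_s\bar c_s\Big)\Bl(f_e,f_e)\ne0.
\]
Hence $f_e^1,\dots,f_e^b$ are linearly independent modulo $P$. So for each unmarked edge $e_i$ of $C$ there is an $a_i$ which vanishes on $P$ and has $a_i(y_i^1)\ne0$ and $a_i(y_i^s)=0$ for $s>1$.

Suppose the conclusion fails. Then for each marked $e_i$ there is an $a_i$ which vanishes on $P$ and has $a_i(y_i^1)\ne0$. Since $C$ has an unmarked edge, the sum in Lemma~\ref{lem:compute} has exactly one nonzero term. This contradicts Theorem~\ref{thm:vanishing}.
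\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}(3)]
Suppose $(W_1,W_2)$ shows that $J\in\F_{u-2,v-2}$, and let $P_i$ be the kernel of $A(J)\to H_1(W_i;\Lambda)$. By \eqref{eq:onto} both maps are surjective. If $v=2.5$, there is no marked edge, and Lemma~\ref{lem:clause} for $W_1$ is already a contradiction.

If $v\ge3$, both $P_i$ are Lagrangians. So the surjection \eqref{eq:onto} is an isomorphism by a dimension count, and $P_1\cap P_2=0$. Lemma~\ref{lem:clause} for $W_1$ and the cycles $C'$ and $C''$ shows that $P_1$ contains both $x_{e'}^1$ and $x_{e''}^1$. For $W_2$ and $C_0$ it shows that $P_2$ contains one of them. These elements are nonzero, so we have a contradiction.
\end{proof}

\section{Gropes versus Whitney towers}\label{sec:gropes}

In this section we prove Theorem~\ref{thm:C}. Fix $m\ge3$, and write $\ell=\ell(m)=2j+2$, so that $j\ge1$.

Let $V$ be a finite dimensional $\Lambda$-module on which $t$ has finite order. Let $L=\bigoplus L_k$ be the free Lie algebra on the $\Q$-vector space $V$, viewed inside the tensor algebra. The subalgebra $L(V')$ generated by $V'=L_2$ is free on $V'$. Let $V_0'\subset V'$ be the subspace fixed by $t$, and let $\fI$ be the kernel of the map $L(V')\to L(V_0')$ induced by the equivariant projection. Then $\fI$ is a $t$-invariant ideal of $L(V')$ which contains $(t-1)L(V')$. Write $L_j(V')$ and $\fI_j$ for the parts of degree $j$ in $V'$, and put
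\[
\cD=[V,\fI_j]\subset L_{\ell-1}.
\]

\subsection{Relations in a grope exterior}

We write $\gamma_k$ for the lower central series, with $\gamma_1\nu=\nu$. The use of dual tori in the next proof follows Krushkal and Teichner~\cite{KT}.

\begin{proposition}\label{prop:exterior}
Suppose $K\in\cG_{m,n}$ and $t$ has finite order on $A(K)$. Then the abelianization of $\pi_1E_K$ factors as $\pi_1E_K\to\pi\to\Z$ in such a way that, for $\nu=\ker(\pi\to\Z)$ and $V=H_1(\nu;\Q)$, the following hold.
\begin{enumerate}
\item $A(K)\to V$ is surjective, and its kernel is a Lagrangian.
\item The longitude of $K$ maps into $\gamma_\ell\nu$.
\item The kernel of $L_{\ell-1}\to(\gamma_{\ell-1}\nu/\gamma_\ell\nu)\otimes\Q$ is contained in $\cD$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G\subset D^4$ be the half of height $m$ of a $\pi_1$-unknotted capped grope with cross-section $K$. Let $\Sigma$ be its base surface, of genus $g$. Let $Y$ be the complex obtained from $G$ by deleting the caps and the surfaces to which caps are attached. Since $m\ge3$, every basis curve $\beta$ of $\Sigma$ bounds a second stage surface $\Sigma_\beta$ of $Y$. Put $\pi=\pi_1E_Y$, mapping to $\Z$ by linking number with $\Sigma$. As in \eqref{eq:onto}, $A(K)$ surjects onto $H_1(E_G;\Lambda)$. By general position $\pi_1E_G\to\pi$ is surjective, so $A(K)\to V$ is surjective.

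\emph{Curves and meridians.} Since $G$ is framed, its body has a parallel copy in $E_Y$. We use this copy to view the basis curves of the surfaces of $Y$ as elements of $\pi$. The tips of $Y$ bound surfaces in $E_Y$, so they lie in $\nu$. Give the tips weight $1$, and give the boundary of an upper stage surface twice the weight of its basis curves. A curve of weight $w$ lies in $\gamma_w\nu$. If $w\ge2$, its class in $(\gamma_w\nu/\gamma_{w+1}\nu)\otimes\Q$ comes from $L(V')$. The weights of two dual curves on $\Sigma$ add up to $\ell$. This proves (2).

For a basis curve $\beta$ on a surface of $Y$, let $T_\beta$ be the torus of normal circles to that surface along a parallel of $\beta$. It meets the surface attached along the dual curve, if there is one, exactly once. So the meridian of the latter surface is a commutator of $\beta$ with the meridian of the surface below. If $\beta\subset\Sigma$, the class of this commutator is $\pm t^k(t-1)$ times the class of $\beta$, and so it comes from $\fI$. By induction, the meridian of an upper stage surface whose boundary has weight $w$ lies in $\gamma_{\ell-w}\nu$, and its class comes from $\fI$. In particular:
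\begin{equation}\label{eq:tori}
\parbox{0.8\textwidth}{for a tip $\eta$, the group of $T_\eta\subset E_Y$ is generated by an element of $\nu$ and an element of $\gamma_{\ell-2}\nu$ whose class comes from $\fI_j$.}
\end{equation}
All these meridians lie in $[\nu,\nu]$, so $V=H_1(E_\Sigma;\Lambda)$.

\emph{Second homology.} Use coefficients in $\Lambda$. By the surjectivity above, $H_i(E_\Sigma,\partial E_\Sigma)=0$ for $i\le1$. By duality $H_3(E_\Sigma)=0$, and $H_2(E_\Sigma)$ is free of rank $\chi(E_\Sigma)=2g$. For a basis curve $\beta$ of $\Sigma$, cut $T_\beta$ along $\beta$ and attach two parallel copies of $\Sigma_\beta$. The resulting closed surface $Z_\beta$ lifts to the infinite cyclic cover, as do the second stage surfaces. It meets the second stage surface dual to $\Sigma_\beta$ once and misses the others. Hence the $Z_\beta$ form a basis of $H_2(E_\Sigma)$, and a class in $H_2(E_\Sigma)$ is determined by its intersections with the second stage surfaces.

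In $H_2(E_\Sigma,\partial E_\Sigma)$ we have $[Z_\beta]=\pm t^k(t-1)[\Sigma_\beta]$. So the intersection form of $E_\Sigma$ is nonsingular after inverting $t-1$. This localization leaves $A(K)$ and $V$ unchanged, and makes the part $\Sigma\times S^1$ of $\partial E_\Sigma$ acyclic. The kernel of $A(K)\to V$ is therefore the image of the torsion in $H_2(E_\Sigma,\partial E_\Sigma)$. The usual duality argument, as in the proof of \cite[Theorem~4.4]{COT}, shows that it is a Lagrangian. This proves (1).

Classes from $E_Y$ miss the second stage surfaces, so $H_2(E_Y)\to H_2(E_\Sigma)$ is zero. Thus $H_2(E_Y)$ is the image of $H_3(E_\Sigma,E_Y)$. Let $Y_\beta$ be the subgrope of $Y$ attached along $\beta\subset\Sigma$. The cover is trivial over $Y_\beta$. Excision and duality give
\[
H_3(E_\Sigma,E_Y)\cong\bigoplus_\beta H^1(Y_\beta,\beta;\Q)\otimes\Lambda.
\]
This module is generated by the solid tori of normal disks along the tips. Hence $H_2(E_Y)$ is generated by the tori $T_\eta$.

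\emph{Proof of (3).} Let $\mathfrak n=L/(\cD+L_{\ge\ell})$. We lift $\nu\to V$ through the successive central extensions $\exp(\mathfrak n/\mathfrak n_{>k})$, $2\le k\le\ell-1$. The $k$th obstruction is a $\Q$-linear map $H_2(E_Y;\Lambda)\to\mathfrak n_k$. Its value on a lift of $T_\eta$ is the commutator of lifts of the two generators. By \eqref{eq:tori} this is zero for $k<\ell-1$. For $k=\ell-1$ it is represented by an element of $[V,\fI_j]=\cD$, so it is zero again. We obtain $\nu\to\exp\mathfrak n$ inducing the identity on $V$. So the projection $L_{\ell-1}\to L_{\ell-1}/\cD$ factors through $(\gamma_{\ell-1}\nu/\gamma_\ell\nu)\otimes\Q$.
\end{proof}

\subsection{Construction of examples}

Let $T$ be the torus knot $T_{2,p}$, where $p>\ell$ is prime. From now on let $V=A(T)=\Lambda/\Phi_{2p}$, on which $t$ has order $2p$.

Take the tree of the genus one model grope of height $m$, and delete the root edge. The other two edges at its node merge into one, which we call the \emph{central edge}. Denote this unrooted tree, which has $2\ell$ leaves, by $\mathsf t$. Replacing each pair of sibling leaves by one leaf gives a tree $\mathsf t'$ with $\ell$ leaves. Since $m\ge3$, these again occur in sibling pairs.

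Label the leaves of $\mathsf t'$ by $v_1,\dots,v_\ell\in V$. Let $w_i\in L_{\ell-1}$ be the bracket of the other labels obtained by rooting at the $i$th leaf. We use the standard signs, for which $\sum[v_i,w_i]=0$ identically. Put
\[
\Xi=\sum_{k=0}^{2p-1}\sum_{i=1}^\ell t^kv_i\otimes t^kw_i\in V\otimes_\Q L_{\ell-1}.
\]

\begin{lemma}\label{lem:lie}
There are labels in the integral Alexander module of $T$ such that $\Xi\notin V\otimes\cD$.
\end{lemma}

\begin{proof}
Since $\Xi$ is multilinear in the labels, it suffices to find labels in $V\otimes\C$. This space has dimension $p-1\ge\ell$, and it has a basis of eigenvectors $x_0,\bar x_0,x_1,\bar x_1,\dots$ in which $x_i$ and $\bar x_i$ have inverse eigenvalues.

If $j=1$, label both sibling pairs by $(x_0,\bar x_0)$. The coefficient of $x_0$ in $\Xi$ is $\pm4p[\bar x_0,[x_0,\bar x_0]]$. The Lie algebra map which kills all basis vectors other than $x_0,\bar x_0$ annihilates $\fI_1$, and hence $\cD$. It does not annihilate this coefficient.

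Suppose $j\ge2$. We claim that the bracket $V\otimes L_j(V')\to L_{\ell-1}$ is injective. An element $\xi$ of its kernel, viewed in $V^{\otimes(2j+1)}$, is invariant under cyclic permutation of the factors. It is alternating in the second and third factors, hence in any two adjacent factors. So it is totally alternating, and therefore symmetric in the $j$ factors $V'$. But symmetrization annihilates Lie elements of degree $j\ge2$. Thus $\xi=0$, as claimed.

Now label the sibling pairs by $(x_0,\bar x_0),\dots,(x_j,\bar x_j)$. The coefficient of $x_0$ in $\Xi$ is $\pm2p[\bar x_0,w]$, where $w$ is a multilinear bracket of the independent elements $[x_i,\bar x_i]\in V_0'\otimes\C$, $1\le i\le j$. So $w\notin\fI_j\otimes\C$. By the claim, $[\bar x_0,w]\notin\cD\otimes\C$.
\end{proof}

Fix such labels, and let $R=T\mathbin{\#}-T$. Choose a clasper in $E_R$ with tree $\mathsf t$, all of whose leaves have caps, as follows. One leaf of each sibling pair is a meridian of $R$. The other is a band sum of meridians of the bands of the fiber surface of $T$. By (C2) this clasper reduces to a clasper $c$ with tree $\mathsf t'$. Each leaf $\eta_i$ of $c$ is null-homologous and represents $\pm t^k(t-1)$ times the class of the corresponding band sum. The band meridians generate the integral Alexander module of $T$ as a group, and $t-1$ is invertible on it. So we can arrange that $\eta_i$, based along $c$, represents $v_i$.

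Let $K$ be the result of the surgery. By (C4), $A(K)=A(T)\oplus A(-T)$.

\subsection{Proof of Theorem~\ref{thm:C}}

\subsubsection*{Existence of a Whitney tower}
Root the clasper at one of its meridional leaves. By (C1) and (G2) we get a capped grope concordance $Z$ from $K$ to $R$ such that both $\pi_1E_K$ and $\pi_1E_R$ surject onto $\pi_1E_Z$. The knot $R$ is the cross-section of an unknotted sphere $D_+\cup D_-$~\cite{Zee}. Form the sphere-like capped grope
\[
G=D_+\cup_RZ\cup_K\overline Z\cup_RD_-\subset S^4.
\]
The double of $E_Z$ along $E_K$ has group $\pi_1E_Z$, and the two copies of $\pi_1E_R$ map onto it by the same homomorphism. So $\pi_1E_G$ is a quotient of $\pi_1E_{D_+\cup D_-}=\Z$, and $G$ is $\pi_1$-unknotted.

Apply Schneiderman's conversion in each hemisphere \cite[Section~5.2]{Sch}. It gives a split Whitney tower in which the tree of every unpaired intersection is $\mathsf t$. Tri-sheet moves shift an unpaired intersection to any edge of its tree \cite[Lemma~3.6]{Sch}, and we shift each one to the central edge. Then every paired intersection is between sheets of equal height. An unpaired intersection is between two disks of height $m$ if $m$ is an integer, and between disks of heights $k$ and $k+1$ if $m=k.5$. So both halves have height $m$. By (G1), $K\in\cW_{m,m}$.

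\subsubsection*{Non-existence of a grope}
Suppose $K\in\cG_{m,n}$. Let $\pi$ and $\nu$ be given by Proposition~\ref{prop:exterior}, and let $P$ be the kernel of $A(K)\to H_1(\nu;\Q)$. The module $A(K)$ is a plane over the field $\Lambda/\Phi_{2p}$. The Lagrangian $P$ is a line different from $A(T)$ and $A(-T)$. So we may identify $H_1(\nu;\Q)$ with $V=A(T)$, and $P$ projects onto $A(T)$.

Let $\cN$ be the rational Malcev completion of $\nu/\gamma_\ell\nu$. By Proposition~\ref{prop:exterior}(2), $\pi_1M(K)$ maps to $\pi/\gamma_\ell\nu$, which acts on $\cN$ by conjugation. By (C3), the meridian of the leaf $\eta_i$ maps to the image of $w_i$ in the central subgroup $\gamma_{\ell-1}\cN$. The signs are the standard ones, up to a common sign, because of the surface relation in $\partial N(c)$; compare~\cite{GL}.

The manifold $M(R)$ is the double of $E_T$. It fibers over the circle with a closed fiber $F$ and with monodromy of order $2p$, so its $2p$-fold cyclic cover is $F\times S^1$. For a based loop $y$ in $F$, consider the torus $y\times S^1\to M(R)$. After a homotopy, $y$ and the circle factor $z$ avoid $N(c)$, and the torus meets $N(c)$ in meridian disks of the leaves. We use the same representative of $z$ for every $y$. The algebraic intersection of the torus with the $k$th lift of $\eta_i$ is the intersection number $y\cdot t^kv_i$ in $H_1(F;\Q)=A(R)$. Removing the meridian disks leaves a punctured torus in $M(K)$. It gives the relation
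\begin{equation}\label{eq:johnson}
[z,y]=\pm\sum_{k,i}(y\cdot t^kv_i)\,t^kw_i\quad\text{in }\gamma_{\ell-1}\cN.
\end{equation}

The loops $y$ span the abelianization $V$ of $\cN$. So by \eqref{eq:johnson}, conjugation by $z$ is the identity modulo the central subgroup $\gamma_{\ell-1}\cN$. It is therefore the identity on $[\cN,\cN]$. If the class of $y$ lies in $P$, then $y$ maps into $[\cN,\cN]$, and the right hand side of \eqref{eq:johnson} vanishes. By Proposition~\ref{prop:exterior}(3),
\[
\sum_{k,i}(y\cdot t^kv_i)\,t^kw_i\in\cD\qquad\text{for all }y\in P.
\]
The splitting $A(T)\oplus A(-T)$ is orthogonal for the intersection form of $F$, and $P$ projects onto $A(T)$. So every linear functional on $V$ is intersection with some $y\in P$. It follows that $\Xi\in V\otimes\cD$, contrary to Lemma~\ref{lem:lie}.

Finally, if $m\ge n$, then $K\in\cW_{m,m}\subset\cW_{m,n}$ while $K\notin\cG_{m,n}$. By symmetry this proves the last assertion of Theorem~\ref{thm:C}.\qed

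\end{document}
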